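# The First Scale of a Many Fermion System: An Elementary Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feldman, Knörrer and Trubowitz bounded the first renormalization group step of a many fermion system at temperature zero, where the frequency is not cut off. We give one short, self-contained proof of both the position space and the momentum space form of their theorem. Convergence follows from an induction on the number of vertices that uses only a bound on the minors of the covariance. These minors are superpositions of triangular determinants.

## Table of Contents

- §I Introduction
- §II Cumulants
- §III The Renormalization Group Map
- §IV The Covariance
- §V The First Scale
- Appendix A: Two Gaussian Identities
- References
- Notation

## I. Introduction

Fix integers $r,r_0\ge2$. The systems considered here are specified by

- a real dispersion relation $e(\mathbf k)$ on $\mathbb R^d$ that is $r+d+1$ times differentiable,
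- a smooth, compactly supported cutoff $U(\mathbf k)$ with values in $[0,1]$,
- an even Grassmann function $\mathcal V(\psi)$, the interaction.

Fields are indexed by $\xi=(x,\sigma,a)\in\mathcal B=\mathbb R^{d+1}\times\{\uparrow,\downarrow\}\times\{0,1\}$, where $x=(x_0,\mathbf x)$. For a function $f$ of $k=(k_0,\mathbf k)$, put
$$
f^\flat(x)=\int e^{-ik_0x_0+i\mathbf k\cdot\mathbf x}f(k)\,\frac{d^{d+1}k}{(2\pi)^{d+1}},
\qquad
\hat f(\xi,\xi')=\delta_{\sigma\sigma'}\delta_{aa'}\,f^\flat\big((-1)^a(x-x')\big).
$$
The covariance associated with $C(k)$ is the antisymmetric kernel $C(\xi,\xi')$ that vanishes for $a=a'$ and equals $\delta_{\sigma\sigma'}C^\flat(x-x')$ for $(a,a')=(0,1)$. With $J(\xi,\xi')=(a-a')\delta_{\sigma\sigma'}\delta(x-x')$, we have $CJ=\hat C$.

The objects to be estimated are the formal Taylor series in $\mathcal V$
$$
\Omega_C(\mathcal V)(\psi)=\log\frac1Z\int e^{\mathcal V(\psi+\zeta)}d\mu_C(\zeta),
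\qquad
\tilde\Omega_C(\mathcal V)(\phi,\psi)=\log\frac1Z\int e^{\phi J\zeta}e^{\mathcal V(\psi+\zeta)}d\mu_C(\zeta).
$$
The normalization $Z$ removes the constant term, and we take $\mathcal V$ to have no constant term either. Formula (A.1), with $\theta=J\phi$, gives
$$
\tilde\Omega_C(\mathcal V)(\phi,\psi)=\tfrac12\phi JCJ\phi+\Omega_C(\mathcal V)(\psi+CJ\phi).\tag{I.1}
$$

At the first scale, $C(k)$ vanishes near the Fermi surface, depends on a counterterm, and decays only like $1/|k_0|$. The main result of [FKTo2] states that $\tilde\Omega_C$ is then analytic, and bounds it together with its derivative in the counterterm. It has a position space form, Theorem VIII.6 there, and an amputated momentum space form, Theorem X.12. Both are contained in Theorem V.2 below.

The original proof rests on the theory of Wick ordered interactions in [FKTr1] and on the covariance estimates of [FKTo1], and is carried out once for each norm. The shortest later route known to us combines [SW] with [PS]. It needs an interpolated tree formula, positivity of the interpolation matrices, and a determinant bound for chronological products that survives the interpolation. Approaches through Polchinski's equation use a Hamilton–Jacobi majorant [KMS] or binary trees [OS]. The proof below uses no Wick ordering, interpolation, flow equation, Gram inequality or Fock space, and it quotes no estimate from these papers.

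Several ideas are borrowed. Proposition II.3.i is a version of the tree bound of [GK, L]; see also [GMR, Lemma D.6]. The identity behind our induction is the integration by parts that underlies [FKT]. Fermionic trees are built generation by generation in [AR], and inductions of this kind are classical for gases [R, PU]. The idea of isolating one explicit time ordered kernel comes from [FKTo1] and was developed in [PS]. Lemma III.2 is a variant of [FKTo1, Lemma II.7], and (I.1) is [FKTo2, Lemma VII.3]. What we add is a pointwise form of the induction, which also controls the derivative in the covariance, and the proof of Lemma IV.1.

In §II we bound cumulants of monomials, and in §III we integrate these bounds against the interaction. The covariance is treated in §IV, and the theorem is proved in §V.

## II. Cumulants

Everything in this section is finite dimensional. Let $L$ be an ordered set of $p$ *legs*, partitioned into $\ell\ge1$ possibly empty *vertices* $P_1,\dots,P_\ell$. For $I\subset\{1,\dots,\ell\}$, write $P_I=\bigcup_{i\in I}P_i$. Let $C$ be an antisymmetric matrix indexed by $L$. Let $b\ge1$ be a *minor bound* for $C$, meaning that every $n\times n$ minor has modulus at most $b^n$. A set used as a subscript on Grassmann variables denotes their ordered product.

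**Definition II.1**

i) Let $\lambda_i$ be a new Grassmann generator if $|P_i|$ is odd, and a product of two new generators if $|P_i|$ is even. Put
$$
F(\zeta)=\sum_i\lambda_i\zeta_{P_i},\qquad Z=\int e^F d\mu_C,\qquad \langle f\rangle=Z^{-1}\int f\,e^Fd\mu_C .
$$
The *cumulant* $\kappa$ is the coefficient of $\lambda_1\cdots\lambda_\ell$ in $\log Z$. For $S\subset L\setminus P_I$, let $\Gamma(S,I)$ be the coefficient of $\lambda_I$ in $\langle\zeta_S\rangle$.

ii) A *forest on $I$ rooted in $S$* assigns to each $i\in I$ one line, from a leg $v\in P_i$ to a leg $u\in S\cup P_I$, in such a way that following the lines from vertex to vertex always leads to $S$. Lines may share legs. The weight of a forest is the product of $|C_{vu}|$ over its lines, and $T(S,I)$ is the sum of all these weights.

The sum $T(S,I)$ increases with $S$, and $T(S,\emptyset)=1$. For $I\neq\emptyset$, sort the forests by the set $H$ of vertices whose line ends in $S$. This gives
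$$
T(S,I)=\sum_{\emptyset\ne H\subset I}T(P_H,I\setminus H)\prod_{i\in H}c_i(S),
\qquad c_i(S)=\sum_{v\in P_i,\;u\in S}|C_{vu}|.\tag{II.1}
$$

**Lemma II.2** $\quad|\Gamma(S,I)|\le(2b)^{|S|}\,(4b)^{|P_I|}\,T(S,I)$.

**Proof:** Take new generators $\theta_u$ for $u\in S$, and set $\theta_u=0$ for $u\notin S$. If $\Pi$ is any product of factors of the forms $\theta_u$ and $(C\theta)_v$, then
$$
\big|\text{coefficient of }\theta_S\text{ in }e^{-\frac12\theta C\theta}\,\Pi\big|\le(2b)^{|S|}.\tag{II.2}
$$
To see this, let $Q\subset S$. The coefficient of $\theta_Q$ in the exponential is, up to sign, a Pfaffian, so its square is a minor of order $|Q|$. The coefficient of $\theta_{S\setminus Q}$ in $\Pi$ is zero or, up to sign, a minor of order at most $|S\setminus Q|$. Each of the $2^{|S|}$ sets $Q$ therefore contributes at most $b^{|S|}$.

Put $D_i=(\zeta+C\theta)_{P_i}-\zeta_{P_i}$. Since $\lambda_i^2=0$, we have $e^{F(\zeta+C\theta)}=e^{F(\zeta)}\prod_i(1+\lambda_iD_i)$. By (A.1),
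$$
\big\langle e^{\zeta\theta}\big\rangle=e^{-\frac12\theta C\theta}\sum_{H\subset\{1,\dots,\ell\}}\Big\langle\prod_{i\in H}\lambda_iD_i\Big\rangle .
$$
Compare the coefficients of $\theta_S\lambda_I$. On the left we find $\pm\Gamma(S,I)$, and on the right only sets $H\subset I$ contribute. If $I=\emptyset$, the claim is (II.2) with $\Pi=1$. Otherwise $H=\emptyset$ contributes nothing, because $\langle1\rangle=1$, and we use induction on $|I|$.

Multiplying out $D_i$ gives fewer than $2^{|P_i|}$ terms, each containing at least one factor $(C\theta)_v$ with $v\in P_i$. In each term, write the first such factor as $\sum_{u\in S}C_{vu}\theta_u$ and leave the others alone. Then $\prod_{i\in H}D_i$ becomes a linear combination of expressions $\Pi\,\zeta_{S'}$ with $S'\subset P_H$. The moduli of the coefficients add up to at most $2^{|P_H|}\prod_{i\in H}c_i(S)$. By the inductive hypothesis,
$$
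|\Gamma(S',I\setminus H)|\le(2b)^{|P_H|}(4b)^{|P_{I\setminus H}|}\,T(P_H,I\setminus H).
$$
Together with (II.2), this shows that $H$ contributes at most
$$
(2b)^{|S|}(4b)^{|P_I|}\,T(P_H,I\setminus H)\prod_{i\in H}c_i(S).
$$
Sum over $H$ using (II.1). ∎

A *tree* is a set of $\ell-1$ lines that connects all $\ell$ vertices. For any $i$, directing the lines towards $P_i$ identifies the trees with the forests on $\{i\}^c$ rooted in $P_i$.

**Proposition II.3**

*i) $|\kappa|\le(4b)^p\,T(P_1,\{1\}^c)$.*

*ii) Let $u\in P_i$ and $v\in P_j$ be distinct legs and let $I=\{i,j\}$, where $i=j$ is allowed. Then*
$$|\partial\kappa/\partial C_{uv}|\le(4b)^p\,T(P_I,I^c).$$

*iii) The polynomial $\kappa(C)$ vanishes identically unless $p$ is even and $p\ge2(\ell-1)$.*

*iv) There are at most $\ell!\,6^p$ trees.*

**Proof:** i) Since $\lambda_1^2=0$, we have $\log Z=\log Z|_{\lambda_1=0}+\lambda_1\langle\zeta_{P_1}\rangle$. Hence $\kappa=\Gamma(P_1,\{1\}^c)$, and Lemma II.2 applies.

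ii) Applying (A.2) to $e^F=\prod_i(1+\lambda_i\zeta_{P_i})$ gives $\partial\log Z/\partial C_{uv}=\pm\lambda_I\langle\zeta_{P_I\setminus\{u,v\}}\rangle$. Hence $\partial\kappa/\partial C_{uv}=\pm\Gamma(P_I\setminus\{u,v\},I^c)$, and Lemma II.2 applies again.

iii) The polynomial $\kappa$ is zero for odd $p$ and homogeneous of degree $p/2$ for even $p$. By part i, $\kappa(sC)=O(s^{\ell-1})$ as $s\to0$.

iv) For each $i\ge2$ there are at most $|P_i|\,p$ choices for the line leaving $P_i$. The product of these numbers is at most $2^pp^{\ell-1}\le2^p\,(\ell-1)!\,\exp(p)$. ∎

## III. The Renormalization Group Map

Let $\Delta$ be the set of multi-indices $\delta\in\mathbb N_0^{d+1}$ with $\delta_0\le r_0$ and $\delta_1+\dots+\delta_d\le r$. Our norms are series $X=\sum_{\delta\in\Delta}X_\delta t^\delta$ with coefficients in $[0,\infty]$, where $0\cdot\infty=0$. Series are compared coefficientwise, and monomials outside $\Delta$ are dropped from products. The bounds of [FKTo2] have infinite coefficients outside $\Delta$, so nothing is lost. The constant coefficient of $X$ is written $X_0$.

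**Definition III.1**

i) A *decay factor* of order $\delta$ on $\mathcal B^n$ is a product of coordinate differences $x_{i,\nu}-x_{j,\nu}$ in which each direction $\nu\in\{0,\dots,d\}$ occurs $\delta_\nu$ times. For a kernel $f$ on $\mathcal B^n$, set
$$
|||f|||=\max_j\,\sup_{\xi_j}\int|f|\prod_{i\ne j}d\xi_i,
\qquad
\|f\|=\sum_{\delta\in\Delta}\frac{t^\delta}{\delta!}\max_D|||Df|||,
$$
where $D$ runs over the decay factors of order $\delta$. Kernels may contain delta functions. In that case $|||f|||\le c$ means that each one-argument marginal of the measure $|f|$ is at most $c\,d\xi$.

ii) If $g(k)$ is a function for which $g^\flat$ is a finite measure, set
$$
[g]=\sum_{\delta\in\Delta}\frac{t^\delta}{\delta!}\int|x^\delta|\,|g^\flat|(dx).
$$
This is the norm of $\hat g$, and also of the covariance associated with $g$. By the binomial theorem, $[gg']\le[g][g']$.

iii) Let $0<\rho_2\le\rho_4\le\cdots$ obey $\rho_{n+n'-2}\le\rho_n\rho_{n'}$. For an even Grassmann function $\mathcal V=\sum_{n\ge2}\int V_n\,\psi(\xi_1)\cdots\psi(\xi_n)$ with antisymmetric kernels, set
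$$
\|\mathcal V\|_h=\sum_n h^n\rho_n\|V_n\|.
$$

**Lemma III.2**

*i) The norm $\|f\|$ does not increase when $|f|$ is decreased, when $f$ is antisymmetrized, or when some but not all of its arguments are integrated out.*

*ii) If $f$ and $f'$ have exactly one argument in common, their pointwise product obeys $\|ff'\|\le\|f\|\,\|f'\|$.*

*iii) Composing one argument of $f$ with $\hat g$ gives a kernel of norm at most $\|f\|\,[g]$.*

**Proof:** Part i is immediate from the definition.

For the constant coefficient in part ii, the argument held fixed belongs to one factor, say $f$. Integrate first over the arguments that belong only to $f'$, and then over the rest. For the other coefficients, write each difference between an argument of $f$ and an argument of $f'$ as a sum of two differences, using the common argument. A decay factor of order $\delta$ then becomes a sum of products $DD'$ of decay factors for $f$ and for $f'$. At most $\binom\delta\alpha$ of these products have orders $(\alpha,\delta-\alpha)$. Dividing by $\delta!$ gives the claim.

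In part iii, the new kernel is the integral, against $g^\flat(dz)$, of $f$ with one argument translated by $\pm z$. Such a translation preserves $|||\cdot|||$. Split each difference involving that argument into a difference of arguments of $f$ and a component of $\pm z$, and count as before. ∎

The term of order $\ell$ in $\Omega_C(\mathcal V)$ is $1/\ell!$ times the joint cumulant of $\ell$ copies of $\mathcal V(\psi+\zeta)$. We expand it by multilinearity. In the $i$-th copy choose a degree $n_i$, and choose the set $P_i$ of those arguments of $V_{n_i}$ that carry the field $\zeta$. With $L=P_1\cup\dots\cup P_\ell$,
$$
\Omega_C(\mathcal V)=\sum_{\ell\ge1}\frac1{\ell!}\sum_{n_1,\dots,n_\ell}\ \sum_{P_1,\dots,P_\ell}\pm\int\kappa\ \prod_{i=1}^\ell V_{n_i}\ \prod_{u\notin L}\psi(\xi_u).\tag{III.1}
$$
The integral runs over all $q=n_1+\dots+n_\ell$ arguments, and $\kappa$ is the cumulant of §II for the matrix $C_{uv}=C(\xi_u,\xi_v)$. Terms without a field $\psi$ are omitted.

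**Proposition III.3** *Let $C$ and $C'$ be covariances, let $b$ be a minor bound for $C$, and let $h\ge48b$. Assume that*
$$
\|C\|\le\mathfrak c,\qquad\|C'\|\le\mathfrak c\,Y,\qquad\sup|C'|\le Y_0 ,
$$
*and put $\mathfrak s=(48b/h)^2\sum_{\ell\ge1}\mathfrak c^{\ell-1}\|\mathcal V\|_{2h}^\ell$. Then*
$$
\|\Omega_C(\mathcal V)-\mathcal V\|_h\le\mathfrak s,
\qquad
\big\|\tfrac d{ds}\Omega_{C+sC'}(\mathcal V)\big|_{s=0}\big\|_h\le Y\mathfrak s .
$$
*Here (III.1) is differentiated term by term, and both bounds hold for the sum of the norms of the individual terms.*

**Proof:** The terms with $p=|L|=0$ add up to $\mathcal V$. By Proposition II.3.iii, every other nonzero term has $p\ge2$ and $p\ge2(\ell-1)$. Fix one of them.

Bound $\kappa$ by Proposition II.3.i. For a given tree, the product of its vertices $|V_{n_i}|$ and its lines $|C|$ can be assembled one factor at a time, each new factor sharing exactly one argument with the previous ones. By Lemma III.2 and Proposition II.3.iv, the kernel of our term, including the factor $1/\ell!$, has norm at most
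$$
(24b)^p\,\mathfrak c^{\ell-1}\prod_i\|V_{n_i}\|.\tag{III.2}
$$

Differentiation replaces $\kappa$ by $\sum_{u<v}C'_{uv}\,\partial\kappa/\partial C_{uv}$. Apply Proposition II.3.ii to each of these at most $2^p$ summands.

- If $u$ and $v$ lie in the same vertex, the forests are trees, and we use $|C'_{uv}|\le Y_0$.
- Otherwise the line $\{u,v\}$ completes each forest to a tree, in which this one line carries $C'$.

So the differentiated kernel has norm at most $2^pY$ times (III.2).

The degree of the term is $n=q-p\le q-2(\ell-1)$. Therefore
$$
\rho_n\le\prod_i\rho_{n_i},\qquad h^n(48b)^p\le(48b/h)^2\,h^q .
$$
It remains to sum over the at most $2^q$ choices of $P_1,\dots,P_\ell$, then over the $n_i$, and then over $\ell$. ∎

## IV. The Covariance

Put $A(k)=ik_0-e(\mathbf k)$. Let $\varphi\in C_0^\infty((-2,2))$ take values in $[0,1]$ and equal $1$ on $[-1,1]$. Fix $j_0\ge1$ and set
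$$
\nu^{(>j_0)}(k)=\varphi\big(M^{2j_0+1}|A(k)|^2\big).
$$
As in [FKTo2], the scale parameter $M>1$ is taken large enough that $\nu^{(>j_0)}\le U$. The first scale covariance is associated with
$$
C_0(k;\delta e)=\frac{\chi(k)}{A(k)+\delta e(\mathbf k)},\qquad\chi=U-\nu^{(>j_0)} .
$$
The counterterm ranges over the set $\mathcal E_\mu$ of complex functions of $\mathbf k$ with $[\delta e]_0<\mu$. In [FKTo2], $[\delta e]$ is written $\|\delta\hat e\|_{1,\infty}$, and $\delta e$ is subject to a support condition that we do not need.

From now on, $K$ denotes constants that depend only on $d,r,r_0,e,U,\varphi,M,j_0$. Their value may change from one occurrence to the next. We also fix $\tilde U\in C_0^\infty(\mathbb R^d)$ equal to $1$ on the support of $U$.

**Lemma IV.1** *Let $C(k)=f(k)/(1-ik_0)$, where $[f]_0<\infty$ and $f$ vanishes for $\mathbf k\notin\operatorname{supp}U$. Then every $n\times n$ minor of the associated covariance has modulus at most $(K[f]_0)^n$. In particular, $\sup|C(\xi,\xi')|\le K[f]_0$.*

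**Proof:** Sort the rows and columns by $(\sigma,a)$. A nonzero minor then factors, up to sign, into determinants of the form $\det\big(C^\flat(x_i-y_j)\big)$, so it suffices to bound these.

Let $w(\mathbf x)$ be the inverse Fourier transform of $\tilde U$ on $\mathbb R^d$. Since $C=f\,\tilde U^2/(1-ik_0)$,
$$
C^\flat=g*f^\flat,\qquad g(x)=\mathbf 1_{x_0>0}\,e^{-x_0}\,(w*w)(\mathbf x).
$$
This formula defines $C^\flat$ at every point, with the limit from $x_0<0$ at equal times. A determinant is linear in each column, so it is enough to show that $|\det(g(x_i-y_j))|\le K^n$ for all points $x_i=(s_i,\mathbf x_i)$ and $y_j=(s'_j,\mathbf y_j)$.

The Fourier transform of the Schwartz function $\mathbf z\mapsto w(\mathbf x-\mathbf z)w(\mathbf z-\mathbf y)$ is supported in a ball independent of $\mathbf x$ and $\mathbf y$. For a sufficiently small fixed $\gamma>0$, Poisson summation therefore gives
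$$
(w*w)(\mathbf x-\mathbf y)=\gamma^d\sum_{\mathbf z,\mathbf z'\in\gamma\mathbb Z^d}w(\mathbf x-\mathbf z)\,\delta_{\mathbf z\mathbf z'}\,w(\mathbf z'-\mathbf y).
$$
Moreover, $\sup_{\mathbf x}\sum_{\mathbf z}|w(\mathbf x-\mathbf z)|\le K$. By linearity in each row and each column, it is now enough to show that
$$
\Big|\det\Big(\delta_{\mathbf z_i\mathbf z'_j}\,\mathbf 1_{s_i>s'_j}\,e^{-s_i}e^{s'_j}\Big)\Big|\le1 .
$$
This matrix splits into one block for each lattice site. Suppose that its determinant is nonzero, so that every block is square and nonsingular. Within a block, the supports of the rows are nested, and two rows with the same support would be proportional. So the supports have sizes $1,2,3,\dots$, and the block is triangular after reordering. Its entries lie in $[0,1]$, which proves the bound. ∎

For a series $X$ with $X_0<\frac14$, set
$$
\mathfrak c_0=\sum_{\delta\in\Delta}t^\delta,\qquad\mathfrak e=\mathfrak e_0(X)=\mathfrak c_0\sum_{n\ge0}X^n .
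$$
Each of $1$, $\mathfrak c_0$ and $\mathfrak c_0X$ is at most $\mathfrak e$.

**Lemma IV.2** *We have $\mathfrak e^2\le K\mathfrak e$. If $Y\le K\mathfrak e$ and $Y_0\le\frac12$, then $\sum_{n\ge0}Y^n\le K\mathfrak e$, with a new constant $K$.*

**Proof:** The powers $(Y-Y_0)^j$ vanish for $j>r+r_0$. So, whenever $Y_0<1$,
$$
\sum_{n\ge0}Y^n=\sum_{j=0}^{r+r_0}\frac{(Y-Y_0)^j}{(1-Y_0)^{j+1}} .
$$
Squaring this series multiplies its $j$-th term by $(j+1)/(1-Y_0)$. Taking $Y=X$ and using $\mathfrak c_0^2\le|\Delta|\,\mathfrak c_0$ gives the first claim. The second follows from the first and the displayed formula. ∎

A dot will denote the derivative at $s=0$ along $\delta e+s\,\delta e'$, where $[\delta e']_0<\infty$.

**Proposition IV.3** *There is a $\mu\in(0,\frac14)$ such that each of the three functions $f=C_0,\ (1-ik_0)C_0,\ AC_0$ is analytic in $\delta e\in\mathcal E_\mu$ with respect to $[\,\cdot\,]_0$. If $\delta e\in\mathcal E_\mu$ and $[\delta e]\le X$, then*
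$$
[f]\le K\mathfrak e,\qquad[\dot f]\le K\mathfrak e\,[\delta e'] .
$$

**Proof:** The function $\chi$ vanishes where $U=0$ and where $M^{2j_0+1}|A|^2\le1$. Hence
$$
G=\tilde U\,\frac{1-\varphi(2M^{2j_0+1}|A|^2)}{A}
$$
equals $1/A$ wherever $\chi\ne0$. We claim that
$$
[\chi],\ \ [(1-ik_0)G],\ \ [G]\ \le\ K\mathfrak c_0 .\tag{IV.1}
$$
By Plancherel's theorem and the Cauchy–Schwarz inequality, $[g]$ has finite coefficients whenever $\partial_{k_0}^j\partial_{\mathbf k}^\alpha g\in L^2$ for $j\le r_0+1$ and $|\alpha|\le r+d$. This uses only that $(1+|x_0|)^{-1}(1+|\mathbf x|)^{-d}$ is square integrable. The criterion applies to $\nu^{(>j_0)}$, which has compact support. It also applies to $(1-ik_0)G+\tilde U$, which equals $\tilde U\,(1-e(\mathbf k))/A$ for large $|k_0|$. Finally, $U^\flat$, $\tilde U^\flat$ and $((1-ik_0)^{-1})^\flat$ are measures with all moments finite. This proves (IV.1).

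Choose $\mu$ with $\mu[G]_0\le\frac12$. Then $R=\sum_{n\ge0}(-G\,\delta e)^n$ is analytic on $\mathcal E_\mu$. Since $[G\,\delta e]\le K\mathfrak c_0X\le K\mathfrak e$, Lemma IV.2 gives $[R]\le K\mathfrak e$. Now
$$
C_0=\chi\,G\,R,\qquad(1-ik_0)C_0=\chi\cdot(1-ik_0)G\cdot R,\qquad AC_0=\chi\,R,
$$
and in all three cases $\dot f=-fGR\,\delta e'$. The bounds follow from (IV.1) and $\mathfrak e^2\le K\mathfrak e$. ∎

## V. The First Scale

We recall the two norms of [FKTo2] for functions that depend on the source field.

**Definition V.1** Let $\mathcal W(\phi,\psi)$ be even. Let $W_{m,n}(\eta_1,\dots,\eta_m;\xi_1,\dots,\xi_n)$ be the kernel of its part of degree $m$ in $\phi$ and $n$ in $\psi$, antisymmetric in each group of arguments. Let $\rho_{m;n}$ be positive numbers.

i) Put $\|W_{0,n}\|_{1,\infty}=\|W_{0,n}\|$. For $m\ge1$, let $\|W_{m,n}\|_{1,\infty}$ be the constant series $\sup_\eta\int|W_{m,n}|\,d\xi_1\cdots d\xi_n$. Set
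$$
N_0(\mathcal W;\beta)=\mathfrak e\sum_{m+n\ge2}\beta^n\rho_{m;n}\|W_{m,n}\|_{1,\infty}.
$$

ii) For a translation invariant kernel $f(\eta;\xi)$, let $f^\sim$ be its Fourier transform in the position $x$ of each $\eta_i=(x,\sigma,a)$, taken with the character $e^{i(-1)^a(-k_0x_0+\mathbf k\cdot\mathbf x)}$. When $n=0$, one position is held at the origin and the momenta are restricted by momentum conservation. Put
$$
\|f\|^\sim=\sum_{\delta\in\Delta}\frac{t^\delta}{\delta!}\max_D\,\sup\,|||(Df)^\sim||| .
$$
Here $D$ runs over the decay factors of order $\delta$ in all $m+n$ arguments. They act on $f^\sim$ as the differential–decay operators of [FKTo2]. The supremum is over the transformed arguments. The norm $|||\cdot|||$ refers to the $\xi$'s, and is the modulus when $n=0$. Set
$$
N_0^\sim(\mathcal W;\beta)=\mathfrak e\sum_{m+n\ge2}\beta^{m+n}\rho_{m;n}\|W_{m,n}\|^\sim .
$$

iii) The amputation of $\mathcal W$ is $\mathcal W^a(\phi,\psi)=\mathcal W(\hat A\phi,\psi)$.

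For functions of $\psi$ alone, both norms equal $\mathfrak e\,\|\cdot\|_\beta$, with $\rho_n=\rho_{0;n}$. Since the characters have modulus one,
$$
\|f\|^\sim\le\|f\|,\tag{V.1}
$$
where on the right $f$ is regarded as a kernel on $\mathcal B^{m+n}$.

**Theorem V.2** ([FKTo2, Theorems VIII.6 and X.12]) *There are positive constants $K_0,\beta_0,\varepsilon_0,\mu$, depending only on $d,r,r_0,e,U,\varphi,M,j_0$, with the following property. Let $\beta\ge\beta_0$, let $0<\varepsilon,\varepsilon'\le\varepsilon_0$, let $X_0<\frac14$, and assume that*
$$
\rho_{m;n-1}\le\rho_{m;n},\qquad\rho_{m+1;n-1}\le\rho_{m;n},\qquad\rho_{m+m';n+n'-2}\le\rho_{m;n}\,\rho_{m';n'} .
$$
*Then the formal Taylor series $\tilde\Omega_{C_0(\delta e)}(\mathcal V)$ converges to a jointly analytic function on the set of pairs $(\mathcal V,\delta e)$ with $\mathcal V$ even, $N_0(\mathcal V;32\beta)_0\le\varepsilon\,\mathfrak e_0(X)_0$ and $\delta e\in\mathcal E_\mu$.*

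*Suppose further that $N_0(\mathcal V;32\beta)\le\varepsilon\mathfrak e$ and $[\delta e]\le X$, and put*
$$
\mathcal G=\tilde\Omega_{C_0(\delta e)}(\mathcal V)-\mathcal V-\tfrac12\phi JC_0(\delta e)J\phi .
$$

*i) In position space,*
$$
N_0(\mathcal G;\beta)\le\frac{K_0\varepsilon}{\beta}\,\mathfrak e,
\qquad
N_0(\dot{\mathcal G};\beta)\le\frac{K_0\varepsilon}{\beta}\,\mathfrak e\,[\delta e'] .
$$

*ii) If $\mathcal V$ is translation invariant and $\rho_{m+1;n-1}\le\varepsilon'\rho_{m;n}$, then*
$$
N_0^\sim(\mathcal G^a;\beta)\le\varepsilon\Big(\frac1\beta+\sqrt{\varepsilon'}\Big)\mathfrak e,
\qquad
N_0^\sim(\dot{\mathcal G}^a;\beta)\le\varepsilon\Big(\frac1\beta+\sqrt{\varepsilon'}\Big)\mathfrak e\,[\delta e'] .
$$

**Proof:** Take $\mu$ from Proposition IV.3, and write $\mathcal W=\Omega_{C_0}(\mathcal V)$ and $Y=[\delta e']$. We first estimate all series term by term. Convergence and termwise differentiation are justified in the last step.

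*Step 1: no source field.* By Lemma IV.1 and Proposition IV.3, $C_0$ has a minor bound $b\le K$, and
$$
\|C_0\|\le K\mathfrak e,\qquad\|\dot C_0\|\le K\mathfrak eY,\qquad\sup|\dot C_0(\xi,\xi')|\le KY_0 .
$$
Since $\mathfrak e\ge1$, the hypothesis gives $\|\mathcal V\|_{8\beta}\le\varepsilon\mathfrak e$. If $\varepsilon_0$ is small, Lemma IV.2 gives
$$
\sum_{\ell\ge1}(K\mathfrak e)^{\ell-1}(\varepsilon\mathfrak e)^\ell\le\sum_{\ell\ge1}(K\varepsilon)^\ell\,\mathfrak e\le K\varepsilon\mathfrak e .
$$
For $\beta_0\ge12b$ we may apply Proposition III.3 with $h=4\beta$, and obtain
$$
\|\mathcal W-\mathcal V\|_{4\beta}\le\frac{K\varepsilon}{\beta^2}\,\mathfrak e,
\qquad
\|\dot{\mathcal W}\|_{4\beta}\le\frac{K\varepsilon}{\beta^2}\,\mathfrak eY,
\qquad
\|\mathcal W\|_{4\beta}\le K\varepsilon\mathfrak e .\tag{V.2}
$$

*Step 2: the source field.* We treat both parts together, with the following notation. The constant $K$ in the last column is chosen large enough for (V.3) below.

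| | $\mathcal H$ | $N$ | $B$ | $\tau$ |
|---|---|---|---|---|
| part i | $\mathcal G$ | $N_0(\,\cdot\,;\beta)$ | $\hat C_0$ | $K/\beta$ |
| part ii | $\mathcal G^a$ | $N_0^\sim(\,\cdot\,;\beta)$ | $\widehat{AC_0}$ | $K\varepsilon'$ |

By (I.1), $\mathcal H=\mathcal W(\psi+B\phi)-\mathcal V(\psi)$ in both cases. Let $W_n$ be the kernels of $\mathcal W$. The part of $\mathcal W(\psi+B\phi)$ of degree $m$ in $\phi$ and $n-m$ in $\psi$ has the kernel
$$
\binom nm\int W_n(\xi'_1,\dots,\xi'_m,\xi_1,\dots,\xi_{n-m})\prod_{i=1}^mB(\xi'_i,\eta_i)\,d\xi'_i .
$$
We claim that its contribution to $N$ is at most
$$
\binom nm\tau^m\,\mathfrak e\,\beta^n\rho_n\|W_n\|,\tag{V.3}
$$
and at most $Y$ times (V.3) if one factor $B$ is replaced by $\dot B$. This is clear for $m=0$, so let $m\ge1$.

In part i, bound all factors $B$ but the first by their suprema. Then integrate over the arguments of $W_n$, leaving $\xi_1'$ for last. The result is at most $\binom nm K^m|||W_n|||$, with an extra factor $Y_0$ if $\dot B$ occurs. The weight of this kernel in $N$ is $\mathfrak e\,\beta^{n-m}\rho_{m;n-m}\le\beta^{-m}\,\mathfrak e\,\beta^n\rho_n$. This gives (V.3).

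In part ii, use (V.1), Lemma III.2.iii and Proposition IV.3. They bound the norm of the kernel by $\binom nm(K\mathfrak e)^m\|W_n\|$, with an extra factor $Y$ if $\dot B$ occurs. Its weight is $\mathfrak e\,\beta^n\rho_{m;n-m}\le\varepsilon'^m\,\mathfrak e\,\beta^n\rho_n$. Since $\mathfrak e^{m+1}\le K^m\mathfrak e$, we again get (V.3).

Choose $\beta_0$ and $\varepsilon_0$ so that $\tau\le1$. Then $\sum_{m\ge0}\binom nm\tau^m\le4^n$ and $\sum_{m\ge1}m\binom nm\tau^m\le\tau4^n$. The derivative $\dot{\mathcal H}$ consists of $\dot{\mathcal W}(\psi+B\phi)$ and the terms in which one of the $m$ factors $B$ is differentiated. Summing (V.3), for $\mathcal W$ and for $\dot{\mathcal W}$, and inserting (V.2), we get
$$
\begin{aligned}
N(\mathcal H)&\le\mathfrak e\,\|\mathcal W-\mathcal V\|_{4\beta}+\tau\,\mathfrak e\,\|\mathcal W\|_{4\beta}
\le K\varepsilon\,(\beta^{-2}+\tau)\,\mathfrak e,\\
N(\dot{\mathcal H})&\le\mathfrak e\,\|\dot{\mathcal W}\|_{4\beta}+\tau Y\mathfrak e\,\|\mathcal W\|_{4\beta}
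\le K\varepsilon\,(\beta^{-2}+\tau)\,\mathfrak eY .
\end{aligned}
$$
In part i, $K(\beta^{-2}+\tau)\le K_0/\beta$ for a suitable $K_0$. In part ii, $K(\beta^{-2}+\tau)\le\beta^{-1}+\sqrt{\varepsilon'}$ once $\beta_0$ is large and $\varepsilon_0$ is small. These are the four stated bounds.

*Step 3: analyticity.* This step concerns only the constant coefficients of the norms. Apply the preceding estimates with $X_0=\mu$ and all other coefficients of $X$ infinite. After halving $\varepsilon_0$, they hold uniformly on the open set
$$
\big\{\mathcal V:(\|\mathcal V\|_{32\beta})_0<2\varepsilon_0\big\}\times\mathcal E_\mu ,
$$
which contains the set in the theorem.

Substitute $\psi+B\phi$ for $\psi$ in one term of (III.1). The result is a polynomial in $\mathcal V$, $(1-ik_0)C_0$ and $AC_0$. By Lemma IV.1 and the estimates leading to (III.2) and (V.3), this polynomial is bounded on bounded sets, and hence continuous. By Proposition IV.3, it is analytic in $(\mathcal V,\delta e)$. The same is true of $\frac12\phi JC_0J\phi$ in the norm $N_0$.

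Only finitely many terms have a given value of $q=n_1+\dots+n_\ell$. Our bound on such a term carries the factor $(8\beta)^q$, while the bounds remain summable with $(32\beta)^q$ in its place. So the terms with $q\ge q_0$ have total norm $O(4^{-q_0})$, uniformly on the open set. The series therefore converges absolutely and uniformly. Its sum is analytic and may be differentiated term by term. ∎

**Remark V.3**

i) The four bounds use the hypothesis on $\mathcal V$ only at $8\beta$. The remaining factor of four served only for uniform convergence in Step 3.

ii) The argument is adapted to the first scale. The minor bound of Lemma IV.1 depends on the infrared cutoff $j_0$, as the constants of the theorem may. The determinant bound of [PS] needs no such cutoff. We make no claim about the sector norms used at later scales.

## Appendix A: Two Gaussian Identities

Write $\zeta\theta=\sum_u\zeta_u\theta_u$. The Grassmann Gaussian integral is determined by $\int e^{\zeta\theta}d\mu_C(\zeta)=e^{-\frac12\theta C\theta}$. Derivatives with respect to $C_{uv}$ are taken with $C_{vu}=-C_{uv}$.

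**Lemma A.1** *For every Grassmann polynomial $f$,*
$$
\int e^{\zeta\theta}f(\zeta)\,d\mu_C=e^{-\frac12\theta C\theta}\int f(\zeta+C\theta)\,d\mu_C,\tag{A.1}
$$
$$
\frac{\partial}{\partial C_{uv}}\int f\,d\mu_C=\int\frac\partial{\partial\zeta_v}\frac\partial{\partial\zeta_u}f\,d\mu_C\qquad(u\ne v).\tag{A.2}
$$

**Proof:** Every monomial in $\zeta$ is, up to sign, a coefficient of $e^{\zeta\eta}$, where $\eta$ is a further family of generators. So we may take $f=e^{\zeta\eta}$. Both sides of (A.1) then equal $e^{-\frac12(\theta+\eta)C(\theta+\eta)}$, and both sides of (A.2) equal $-\eta_u\eta_v\,e^{-\frac12\eta C\eta}$. ∎

## Notation

### Norms

| Norm | Applies to | Defined in |
|---|---|---|
| $\vert\vert\vert f\vert\vert\vert$, $\Vert f\Vert$ | kernels, without and with decay factors | Definition III.1.i |
| $[g]$ | functions of momentum | Definition III.1.ii |
| $\Vert\mathcal V\Vert_h$ | Grassmann functions of $\psi$ | Definition III.1.iii |
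| $N_0$, $N_0^\sim$ | Grassmann functions of $\phi$ and $\psi$ | Definition V.1 |

### Other Symbols

| Symbol | Meaning | Defined in |
|---|---|---|
| $f^\flat$, $\hat f$, $J$ | inverse Fourier transform, its kernel, source pairing | §I |
| $b$ | minor bound | §II |
| $\kappa$, $\Gamma$, $T$ | cumulant, moment coefficient, forest sum | Definition II.1 |
| $A$, $C_0$, $\mathcal E_\mu$ | $ik_0-e(\mathbf k)$, first scale covariance, counterterms | §IV |
| $\mathfrak c_0$, $\mathfrak e$ | comparison series | before Lemma IV.2 |
| dot | derivative in the direction $\delta e'$ | before Proposition IV.3 |
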